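\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}}

\begin{document}
\title{The Vacuum Corner of a Gas Wedge\\ for the Pressure Gradient Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a wedge of gas which expands into vacuum under the
two-dimensional pressure gradient system. For a quadrant, Lei and Zheng
[J.~Differential Equations, {\bf 236}(2007), 280--292] showed that no
vacuum bubble forms, and found formally that the pressure decays
exponentially along the bisector. For every opening angle less than $\pi$
we prove an asymptotic formula for the pressure at the vertex, uniform in
the direction up to the vacuum edges. It contains the law
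$p\sim A(\theta)e^{-M(\theta)/r}$, and its profile is given by elliptic
integrals and does not depend on the angle. We also prove that a locally
Lipschitz self-similar solution exists if and only if the angle is at most
$\pi$.
\end{abstract}

\section{Introduction}

In the pressure gradient system
\begin{equation}\label{sys}
\begin{cases}
U_t+\nabla p=0,\\[1mm]
\big(\tfrac12|U|^2+p\big)_t+\nabla\cdot(pU)=0,
\end{cases}
\end{equation}
the unknowns are the velocity $U$ and the pressure $p$ of a gas in the
$(x,y)$-plane. The system comes from the compressible Euler equations by
flux splitting or by an asymptotic limit; see \cite{LZY,Zbook}. We use the
variables $(\xi,\eta)=(x/t,y/t)=r(\cos\theta,\sin\theta)$, in which a
Lipschitz self-similar solution satisfies
\begin{equation}\label{ss}
rU_r=\nabla p,\qquad rp_r=p\,\nabla\cdot U .
\end{equation}

Let the gas initially be at rest in the wedge
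$W=\{r>0,\ 0<\theta<\omega\}$, where $0<\omega<2\pi$, with vacuum outside.
By scaling we take its pressure to be $1$. The edge $\theta=0$ emits the
planar rarefaction wave
\begin{equation}\label{planar}
p=\min(\eta,1)^2,\qquad U=\big(0,\,2\sqrt p-2\big),
\end{equation}
and the other edge emits its mirror image. The edges do not move. By a
{\it regular solution} we mean a bounded, locally Lipschitz pair $(U,p)$
on $W$, with $p\ge0$, such that
\begin{itemize}
\item \eqref{ss} holds almost everywhere;
\item $p$ extends continuously by zero to $\partial W\setminus\{0\}$;
\item $(U,p)\to(0,1)$ as $r\to\infty$, locally uniformly in
$\theta\in(0,\omega)$.
\end{itemize}

For the quadrant, Dai and Zhang \cite{DZ} solved the interaction of the two
planar waves up to a possible vacuum bubble at the vertex. Yang and Zhang
\cite{YZ} treated the expansion of a wedge by the hodograph method. Lei and
Zheng \cite{LZ} then proved that $p>0$ throughout the open quadrant. They
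also obtained, by a formal calculation, the law
\begin{equation}\label{formal}
p\sim \mathrm{const}\cdot e^{-M_0/r}\qquad\text{on }\theta=\pi/4 .
\end{equation}
Further interactions of rarefaction waves were constructed by Bang
\cite{Bang} for \eqref{sys}, by Hu and Wang \cite{HW} for the nonlinear wave
system, and by Li and Zheng \cite{LiZ} and Chen and Zheng \cite{CZ} for the
Euler equations. We know of no proof of \eqref{formal}.

{\sl We ask how the pressure vanishes at the vertex, and for which angles a
regular solution exists.} For every $\omega<\pi$ we show that
\[
p=A(\theta)\,G\Big(\frac{M(\theta)}r\Big)\big(1+O(r\log^2r)\big)
\qquad\text{uniformly in }0<\theta<\omega .
\]
Here $A$ and $M$ are smooth and positive, and $G$ is an explicit function,
the same for all wedges, with $G(z)\sim e^{-z}$ at infinity. This proves
\eqref{formal}, extends it to all directions, and describes how it turns
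into the quadratic law \eqref{planar} near an edge. We have no closed form
for $A$ and $M$, but we find their exact behaviour at the edges. For the
quadrant it is $M\sim\pi^2\theta$ and $A\sim4\pi^4\theta^4$. The full
statement is Theorem \ref{main}, which closes Section 3. Existence for
convex wedges is not the new point. We prove it in Section 2 because we
need estimates that hold uniformly up to the vacuum.

The range of angles is sharp: for $\omega>\pi$ there is no regular solution
(Theorem \ref{range}, which closes Section 4). Shocks generated by
rarefaction waves were observed numerically by Glimm {\it et al.}\
\cite{Gl}. In related configurations, Song and Zheng \cite{SZ} and Kim and
Tsikkou \cite{KT} constructed supersonic patches leading to shocks, from
data prescribed on an auxiliary characteristic. Our argument assumes nothing
about the structure of the flow or of its sonic set. We do not construct a
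solution with shocks for $\omega>\pi$.

\section{Estimates along characteristics}

Put $c=\sqrt p$, $s=1/r$ and $\tau=-\log c$. Where $0<p<r^2$, define
$\delta\in(0,\pi/2)$, $T$ and $k$ by
\[
\sin\delta=cs,\qquad T=\tan\delta,\qquad
k=\sqrt{1/p-s^2}=\frac{\cos\delta}{c}.
\]
The characteristics $C_\pm$ are the integral curves of
$\partial_\pm=\partial_\theta\mp k\partial_s$. If the plane is identified
with $\mathbb C$, their directions are $e^{i(\theta\pm\delta)}$. In the wave
$p=\eta^2$, $\xi>0$, we have $\delta=\theta$, the $C_-$ are horizontal, and
the $C_+$ are the circles $r=\mathrm{const}\cdot\sin\theta$.

Let $0<\omega<\pi$ and $D=1/\sin^2(\omega/2)$. The two planar waves interact
in the lens
\[
\Omega=\big\{0<r\le D\min(\sin\theta,\sin(\omega-\theta)),\
0<\theta<\omega\big\}.
\]
Unless stated otherwise, the constants in $C$, $O(\cdot)$ and $\asymp$ depend
only on $\omega$.

We label a $C_-$ curve by the value $a$ of $c$ where it enters $\Omega$
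through the lower arc, and a $C_+$ curve by the value $b$ of $c$ where it
enters through the upper arc. We look for functions $c,s,\theta$ of $(a,b)$
such that
\begin{equation}\label{ab}
s_a=-k\theta_a,\qquad s_b=k\theta_b,\qquad c_{ab}=\frac{T^2}{c}c_ac_b,
\end{equation}
\begin{equation}\label{data}
(c,s,\theta)=
\begin{cases}
\big(a,\ (Da)^{-1/2},\ \arcsin\sqrt{a/D}\big)&\text{on }b=1,\\[1mm]
\big(b,\ (Db)^{-1/2},\ \omega-\arcsin\sqrt{b/D}\big)&\text{on }a=1.
\end{cases}
\end{equation}
We shall check afterwards that this yields a solution of \eqref{ss}.

Eliminating $\theta$ gives $(s_a/k)_b+(s_b/k)_a=0$. So $(c,s)$ solves a
semilinear Goursat problem, in which the mixed derivative is bilinear in
$(c_a,s_a)$ and $(c_b,s_b)$, with coefficients smooth in
$\{c>0,\ 0<cs<1\}$. The angle $\theta$ is recovered by integration,
consistently with \eqref{data}. By the classical Picard iteration, such a
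problem has a unique smooth solution near its data lines. The solution
continues as long as $(c,s)$ stays in a compact subset of
$\{c>0,\ 0<cs<1\}$ and has bounded first derivatives. For $Z=(a_Z,b_Z)$ put
$Q_Z=[a_Z,1]\times[b_Z,1]$, and let $\cD\subset(0,1]^2$ be the union of the
rectangles $Q_Z$ on which the solution exists.

The last equation in \eqref{ab} is linear in $c_a$ and in $c_b$, so both are
positive on $\cD$. Hence
\[
L_-=-\frac c{c_b}\partial_b,\qquad L_+=-\frac c{c_a}\partial_a
\]
are the derivatives with respect to $\tau$ along $C_-$ and $C_+$. With
$X=\theta_a/c_a$ and $Y=-\theta_b/c_b$ we have
\begin{equation}\label{first}
\begin{aligned}
L_-\theta&=cY,& L_-s&=Y\cos\delta,& L_-\delta&=cY-T,& L_-\log c_a&=-T^2,\\
L_+\theta&=-cX,& L_+s&=X\cos\delta,& L_+\delta&=cX-T,& L_+\log c_b&=-T^2.
\end{aligned}
\end{equation}
From $(k\theta_a)_b+(k\theta_b)_a=0$ and $k\,dk=-c^{-3}dc-s\,ds$ we get
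$2c\,\theta_{ab}=(1+T^2)(c_b\theta_a+c_a\theta_b)$. Therefore
\begin{equation}\label{XY}
\begin{cases}
L_-X=\frac12(Y-X)+\frac12T^2(X+Y),\\[1mm]
L_+Y=\frac12(X-Y)+\frac12T^2(X+Y).
\end{cases}
\end{equation}
This is the characteristic decomposition used in \cite{DZ,LZ}, written for
$X=2c/\partial_+p$ and $Y=-2c/\partial_-p$. The data are
\begin{equation}\label{Xdata}
X=\frac1{D\sin2\theta}=\frac1{2\sqrt{Da}\,\cos\theta}\quad\text{on }b=1,
\end{equation}
and the symmetric expression for $Y$ on $a=1$.

\step{Hyperbolicity}
As is customary for the Euler equations \cite{LiZ,CZ}, we follow the
inclination angles. By \eqref{first} and \eqref{data},
\[
\theta-\delta=\int_{C_-}T\,d\tau,\qquad
\omega-\theta-\delta=\int_{C_+}T\,d\tau,
\]
where the integrals start on the data lines. Both are nonnegative, and their
sum is $\omega-2\delta$. With $\gamma=\exp(-\omega\tan(\omega/2))$ it follows
that
\begin{equation}\label{basic}
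\delta\le\frac\omega2,\qquad \int_{C_\pm}T\,d\tau\le\omega,\qquad
\gamma\le c_a,c_b\le1,\qquad c\le\rho:=\min(a,b).
\end{equation}

\step{A comparison principle}
Suppose that $f,g\in C^1(Q_Z)$, that $|f|\le\beta$ on $b=1$ and
$|g|\le\beta$ on $a=1$, and that
\[
\big|L_-f-\tfrac12(g-f)\big|,\ \big|L_+g-\tfrac12(f-g)\big|
\le h_1(\tau)\max(|f|,|g|)+h_0(\tau),
\]
where $h_0,h_1\ge0$ are continuous. Then
\begin{equation}\label{comp}
\max_{Q_Z}\max(|f|,|g|)\le\Big(\beta+\int_0^\infty h_0\Big)
\exp\int_0^\infty h_1 .
\end{equation}
Indeed, let $\Phi'=h_1\Phi+h_0+\epsilon$ and $\Phi(0)=\beta+\epsilon$.
Suppose that $\max(|f|,|g|)$ reaches $\Phi(\tau)$, and take such a point with
least $\tau$; say $f=\Phi$ there. The point is not on $b=1$, so
$L_-f\ge\Phi'$. But the hypothesis gives $L_-f\le h_1\Phi+h_0$. Hence
$\max(|f|,|g|)<\Phi$, and $\epsilon\to0$ gives \eqref{comp}.

\step{Bounds for $X$ and $Y$}
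We claim that
\begin{equation}\label{bounds}
\frac1D\le X,Y\le C\rho^{-1/2},\qquad T^2\le Cc\qquad\text{on }\cD .
\end{equation}
The data are at least $1/D$. If $\min(X,Y)$ reached a value in $(0,1/D)$,
then at such a point with least $\tau$ the smaller function would have a
nonpositive derivative along its characteristic. This contradicts
\eqref{XY}. The lower bound just proved is a global form of the estimate
$\pm\partial_\pm p\le C\sqrt p$ of Lei and Zheng \cite{LZ}.

For the upper bound we dominate $T^2$ on $Q_Z$ by an integrable function of
$\tau$ alone. The boundary of $Q_Z$ consists of two paths from $(1,1)$ to
$Z$, each made of two characteristic arcs. Let $s_1(\tau),s_2(\tau)$ be the
values of $s$ on these paths, continued as constants for $\tau\ge\tau(Z)$.
They are nondecreasing. Since $e^{-\tau}s=\sin\delta$, \eqref{basic} gives
$\int_0^\infty e^{-\tau}s_j\,d\tau\le2\omega+1$. For $(a,b)\in Q_Z$ we have
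\[
c(a,b)\le c(Z)+(a-a_Z)+(b-b_Z)\le\gamma^{-1}\big(c(a,b_Z)+c(a_Z,b)\big).
\]
So at one of the boundary points $(a,b_Z)$, $(a_Z,b)$ the value of $\tau$ is
at most $\tau(a,b)+\log(2/\gamma)$. At both points $s\ge s(a,b)$, because
$s_a,s_b<0$. Consequently
\[
T^2\le C\sin\delta\le h_1(\tau):=Ce^{-\tau}(s_1+s_2)
\big(\tau+\log(2/\gamma)\big)\qquad\text{on }Q_Z,
\]
and $\int h_1\le C$ independently of $Z$. Now \eqref{comp} and \eqref{Xdata}
give $X,Y\le C\rho^{-1/2}$. Integrating $L_-s\le Cc^{-1/2}$ gives
$s\le Cc^{-1/2}$, and hence $T^2\le Cc$. This proves \eqref{bounds}.

\step{Return to the self-similar plane}
Fix $a$ and let $b_0=\inf\{b:(a,b)\in\cD\}$. Suppose that $c(a,b)$ stays
away from zero as $b\downarrow b_0$. Then $b_0>0$, and \eqref{basic} and
\eqref{bounds} verify the continuation criterion on $[a,1]\times(b_0,1]$,
which is a contradiction. So $\tau\to\infty$ along every $C_-$ curve, and
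$(a,c)$, $0<c\le a\le1$, are global coordinates on $\cD$.

Along each $C_-$ curve $s$ increases from $(Da)^{-1/2}$ to $\infty$. Thus,
for $\sigma>D^{-1/2}$, the set $\{s=\sigma\}$ is a decreasing graph $b=b(a)$
joining the two data lines. Along it $\theta$ increases strictly, since
$\theta_a>0>\theta_b$. Also $s_a\theta_b-s_b\theta_a=2s_as_b/k\ne0$. Hence
$(a,b)\mapsto(r,\theta)$ is a diffeomorphism of $\cD$ onto $\Omega$. The
derivative with respect to $\tau$ along a ray is
\begin{equation}\label{ray}
\partial_\tau=\frac{XL_-+YL_+}{X+Y},\qquad\text{so that}\qquad
\partial_\tau s=\frac{2XY}{X+Y}\cos\delta>0 .
\end{equation}
In particular $p_r>0$ in $\Omega$.

Define $U$ by $U(1,1)=0$ and
\begin{equation}\label{vel}
U_a=2c_an_1,\quad U_b=2c_bn_2,\qquad
n_1=ie^{i(\theta-\delta)},\quad n_2=-ie^{i(\theta+\delta)}.
\end{equation}
This is consistent, since both mixed derivatives equal
$2c_ac_bTe^{i\theta}/(c\cos\delta)$. Moreover $|U|\le4$. The unit vectors
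$n_1,n_2$ are normal to $C_-,C_+$, so $c_a\nabla a=\lambda_1n_1$ and
$c_b\nabla b=\lambda_2n_2$ for some scalars $\lambda_j$. Thus
\[
\nabla U=2\sum\lambda_j\,n_j\otimes n_j,\qquad
\nabla p=2c\sum\lambda_jn_j,\qquad (\xi,\eta)\cdot n_j=c,
\]
and \eqref{ss} follows. Outside $\Omega$ we use \eqref{planar} for
$\theta\le\omega/2$ and its mirror image for $\theta\ge\omega/2$. The pieces
agree on the arcs of $\Omega$. We have obtained a regular solution with
$p>0$ and $p_r\ge0$. For $\omega=\pi$, \eqref{planar} itself is such a
solution.

\step{Uniqueness}
Here $\omega\in(0,2\pi)$ is arbitrary. Every regular solution has $p>0$,
since \eqref{ss} gives $|p_r|\le Cp$ locally and $p\to1$ along rays. We use
the relative entropy method of Dafermos \cite{Da} and DiPerna \cite{Di}. Let
$(U,p)$ and $(\bar U,\bar p)$ be bounded, locally Lipschitz solutions of
\eqref{ss} with positive pressures and $\bar p_r\ge0$. Put
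\[
\cE=\tfrac12|U-\bar U|^2+p-\bar p-\bar p\log\frac p{\bar p},\qquad
F=(p-\bar p)(U-\bar U),\qquad \Pi=r\cE-F^r,
\]
where $F^r,F^\theta$ are the polar components of $F$. The pressure part of
$\cE$ is at least $(p-\bar p)^2/(2\max(p,\bar p))$, so
$|F|\le\sqrt{\max(p,\bar p)}\,\cE$. By \eqref{ss},
\[
-r\cE_r+\nabla\cdot F
=-r\bar p_r\Big(\frac p{\bar p}-1-\log\frac p{\bar p}\Big)\le0,
\]
that is,
\begin{equation}\label{rel}
(r\Pi)_r\ge2r\cE+\partial_\theta F^\theta .
\end{equation}
We draw two conclusions.

(U1) {\sl Suppose that both solutions are defined in $W\cap\{r\ge r_0\}$ and
satisfy the conditions of a regular solution at the edges and at infinity.
If $\max(p,\bar p)<r_0^2$ on $r=r_0$, then they agree on $r=r_0$.}
To see this, let $\lambda^2$ bound both pressures. Then
$\Pi\le(r+\lambda)\cE$, so \eqref{rel} gives
\[
\partial_r\frac{r\Pi}{(r+\lambda)^2}\ge
\frac{\partial_\theta F^\theta}{(r+\lambda)^2}.
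\]
Integrate over $r>r_0$, $\epsilon<\theta<\omega-\epsilon$. There is no
contribution from infinity, and the lateral terms tend to zero with
$\epsilon$ by dominated convergence. Hence
$\int\Pi(r_0,\theta)\,d\theta\le0$. On $r=r_0$ we have $\Pi\ge0$, with
equality only where $\cE=0$, and (U1) follows.

(U2) {\sl Suppose that both solutions are defined in a sector, agree for
large $r$, and satisfy $F^\theta\to0$ at its sides. Then they agree in the
sector.} Indeed, \eqref{rel} and $\Pi\ge-|F|$ give
$\iint_{r>r_0}\cE\,r\,dr\,d\theta\le\pi r_0\sup|F|$, and we let $r_0\to0$.

For $\omega\le\pi$, (U1) with $r_0$ large and then (U2) show that the regular
solution is unique.

\section{The pressure near the vertex}

In this section $0<\omega<\pi$. We first explain the idea. Near the vertex
$T$ is small, and \eqref{XY} drives $X$ and $Y$ to a common value $\mu$.
Then \eqref{ray} gives $s\approx\mu\tau$, which is exponential decay of $p$.
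Near an edge this relaxation is incomplete, but there the singular part
$a^{-1/2}$ of the data \eqref{Xdata} dominates. It selects a homogeneous
solution of \eqref{XY} with $T=0$, which can be written down. We now prove
these statements, with error bounds.

By symmetry it suffices to treat the half $\theta\le\omega/2$ of $\Omega$,
which corresponds to $\cD_1=\cD\cap\{a\le b\}$. On $\cD_1$ we have $\rho=a$.
We also have $b\ge\gamma/2$, because $0<c\le b-\gamma(1-a)\le2b-\gamma$.
Integrating $0<L_-\theta\le Cca^{-1/2}$ shows that $a\asymp\theta^2$. Put
\[
\ell=1+\log(D\theta^2/c).
\]
Then $\ell\ge1$, $\ell=\log(a/c)+O(1)$ and $c\asymp\theta^2e^{-\ell}$. Along a
ray $\ell-\tau$ is constant, and $\ell$ increases from a bounded value on
$\partial\Omega$ to $\infty$ at the vertex.

\step{Relaxation along rays}
Let $N=(L_--L_+)/c=c_a^{-1}\partial_a-c_b^{-1}\partial_b$ and $V=(Y-X)/c$.
From \eqref{ab}, \eqref{first} and \eqref{XY} we find
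\begin{equation}\label{N}
\begin{gathered}
Nc=0,\qquad N\theta=X+Y,\qquad N\delta=Y-X,\\
[L_\pm,N]=T^2N,\qquad L_-V=NY .
\end{gathered}
\end{equation}
Applying $N$ to \eqref{XY} gives
\[
L_-NX=\tfrac12(NY-NX)+\tfrac12T^2(3NX+NY)+T(1+T^2)(Y^2-X^2),
\]
and the same formula for $L_+NY$ with $NX$ and $NY$ interchanged. On $b=1$,
\eqref{XY}, \eqref{Xdata} and \eqref{bounds} give
$NX=(L_-X-L_+X)/a=O(a^{-3/2})$. Likewise $NY=O(b^{-3/2})$ on $a=1$. We apply
\eqref{comp} with $h_1=Ce^{-\tau}$ and $h_0=C\rho(Z)^{-1}e^{-\tau/2}$, and
obtain
\[
|NX|+|NY|\le C\rho^{-3/2}\qquad\text{on }\cD .
\]
On $\cD_1$, the last identity in \eqref{N} now gives $|V|\le Ca^{-3/2}\ell$.
Since $\partial_\tau=L_--cY(X+Y)^{-1}N$, we deduce that
\[
|X-Y|+|\partial_\tau X|\le C\theta^{-1}\ell e^{-\ell}.
\]
Integrate this along a ray, and then integrate \eqref{ray}. We obtain
functions $\mu(\theta)\ge1/D$ and $\nu(\theta)$ such that
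\begin{equation}\label{munu}
|X-\mu|+|Y-\mu|+|s-\mu\tau-\nu|\le C\theta^{-1}\ell e^{-\ell}
\qquad\text{on }\cD_1 .
\end{equation}
We extend $\mu$ and $\nu$ evenly about $\omega/2$ and define
\[
M=2/\mu,\qquad A=e^{2\nu/\mu}.
\]

\step{Smoothness of $M$ and $A$}
In this step we work in $\cD\cap\{\rho\ge\rho_0\}$, and constants may depend
on $\rho_0>0$ and on the order of differentiation. The data lines are compact
in this set, so all derivatives are bounded on them. We show by induction on
$n$ that
\begin{equation}\label{ind}
N^jX,\ N^jY=O(1),\qquad N^j(T^2)=O(c^{1/2})\qquad(0\le j\le n).
\end{equation}
The case $n=0$ is \eqref{bounds}. Note that $[L_\pm,N^n]f$ is a linear
combination of the products $N^j(T^2)\,N^{n-j}f$ with $0\le j<n$.

Assume \eqref{ind}. Commuting $N^j$ with $L_-V=NY$ and using Gronwall's
inequality gives $N^jV=O(1+\tau)$ for $j<n$. Hence $\delta$ and
$N^j\delta=cN^{j-1}V$, $1\le j\le n$, are $O(c^{1/2})$, while
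$N^{n+1}\delta=N^n(Y-X)$ is bounded. In $N^{n+1}(T^2)$ this top derivative
carries a factor $T$, so $N^{n+1}(T^2)=O(c^{1/2})$. Now apply $N^{n+1}$ to
\eqref{XY} and use \eqref{comp} with $h_0=h_1=Ce^{-\tau/2}$. This completes
the induction.

It follows that all $N$-derivatives of
$L_-(s-\tau X)=Y\cos\delta-X-\tau L_-X$ are $O((1+\tau)c^{1/2})$. Commuting
once more shows that all $N$-derivatives of $s-\tau X$ are bounded. At fixed
$\tau$ we have $\partial_\theta=(X+Y)^{-1}N$. So all $\theta$-derivatives of
$X$ and $s-\tau X$ stay locally bounded in $(0,\omega)$ as $\tau\to\infty$.
Their limits $\mu$ and $\nu$ are therefore $C^\infty$, and so are $M$ and $A$.

\step{The profile at an edge}
For $0\le m<1$ let
\[
K(m)=\int_0^{\pi/2}\frac{d\phi}{\sqrt{1-m\sin^2\phi}},\qquad
E(m)=\int_0^{\pi/2}\sqrt{1-m\sin^2\phi}\,d\phi,
\]
and put $B=(E-(1-m)K)/m$ and $J=2E-(1-m)K$. The standard formulas for $K$ and
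$E$ \cite[\S\S19.4, 19.12]{NIST} give
\begin{equation}\label{ell}
\begin{gathered}
2(1-m)K'=B,\qquad 2(1-m)E'=B-E,\qquad 2J'=B,\\
(1-m)(B+2mB')=E-B,\\
K=\tfrac12\log\tfrac{16}{1-m}+O((1-m)K),\qquad E=1+O((1-m)K).
\end{gathered}
\end{equation}
The function $B$ is smooth on $[0,1)$, with $\pi/4\le B\le1$, and $(1-m)B'$
is bounded. The function $J$ increases from $\pi/2$ to $2$, and $2KJ$
increases from $\pi^2/2$ to $\infty$. We may thus define $G$ on $(0,\infty)$ by
\begin{equation}\label{G}
G(z)=\frac1{4z^2}\quad\Big(z\le\frac{\pi^2}2\Big),\qquad
G(2KJ)=\frac{(1-m)^2}{16J^4}\quad(0\le m<1).
\end{equation}
This function is continuous. For $z>\pi^2/2$, \eqref{ell} gives
$(\log G)'=-(E+B)/(EBJ)$. Hence, on each half-line $z\ge z_0>0$,
\begin{equation}\label{Gprop}
\log G\text{ is Lipschitz},\qquad \log G(z)=-z+O(z^2e^{-z/2}).
\end{equation}

We now use the coordinates $(a,c)$, put $m=1-c/a$, and define
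\[
s^0=\frac{2K}{\pi\sqrt{Da}},\qquad \theta^0=\frac{2\sqrt a\,J}{\pi\sqrt D},
\qquad X^0=\frac E{\pi\sqrt{Da}},\qquad Y^0=\frac B{\pi\sqrt{Da}} .
\]
This is a hodograph solution of one-dimensional gas dynamics, of the
hypergeometric kind going back to Riemann \cite[\S82]{CF}. In these
coordinates $L_-=-c\partial_c$ and $L_+=-c\partial_c-(c/c_a)\partial_a$, where
$c_a$ still denotes the function in \eqref{basic}. By \eqref{ell},
\begin{gather*}
L_-s^0=Y^0,\qquad L_-\theta^0=cY^0,\qquad L_-X^0=\tfrac12(Y^0-X^0),\\
-c(\partial_c+\partial_a)Y^0=\tfrac12(X^0-Y^0),\qquad
|\partial_aY^0|\le Ca^{-3/2}.
\end{gather*}
Moreover $0\le-\log c_a=\int_{C_-}T^2d\tau\le Ca$. So throughout $\cD$,
\[
L_+Y^0=\tfrac12(X^0-Y^0)+O(c^{1/2}),\qquad T^2(X+Y)=O(c^{1/2}).
\]
Let $Z\in\cD_1$. In $Q_Z$, the difference $X-X^0$ is bounded on $b=1$ by
\eqref{Xdata}, and $Y-Y^0$ is bounded on $a=1$ because $b\ge\gamma/2$.
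Applying \eqref{comp} with $h_1=0$ and $h_0=Ce^{-\tau/2}$, and then
integrating \eqref{first} along $C_-$, we get on $\cD_1$
\begin{equation}\label{model}
|X-X^0|+|Y-Y^0|\le C,\qquad |\theta-\theta^0|\le C\theta^2,\qquad
|s-s^0|\le C\ell .
\end{equation}

Along a ray $m\to1$, so $\theta^0X^0\to4/(\pi^2D)$. Thus
$\theta\mu=4/(\pi^2D)+O(\theta)$. Together with $\mu\ge1/D$, this gives
\begin{equation}\label{Medge}
M=\tfrac12\pi^2D\theta+O(\theta^2),\qquad M\asymp\theta
\qquad(0<\theta\le\omega/2).
\end{equation}
The definitions give the exact identities
\[
2KJ=\tfrac12\pi^2D\theta^0s^0,\qquad p=\pi^4D^2(\theta^0)^4\,G(2KJ).
\]
By \eqref{model} and \eqref{Medge} we have $Ms=2KJ+O(\theta\ell)$. Also $Ms$
is bounded below, since $s\ge1/(D\theta)$ in $\Omega$. So \eqref{Gprop} yields
\begin{equation}\label{inner}
\log p=\log(\pi^4D^2\theta^4)+\log G(Ms)+O(\theta\ell)\qquad\text{on }\cD_1 .
\end{equation}

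\step{Matching}
Multiplying \eqref{munu} by $M$ gives
\begin{equation}\label{exp}
\log p=\log A-Ms+O(\ell e^{-\ell}).
\end{equation}
Thus $Ms-2\ell$ varies by $O(1)$ along a ray. It is bounded on
$\partial\Omega$, so $Ms=2\ell+O(1)$. By \eqref{Gprop},
\begin{equation}\label{outer}
\log p=\log A+\log G(Ms)+O(e^{-\ell/2})\qquad\text{on }\cD_1 .
\end{equation}
For small $\theta$, compare \eqref{inner} and \eqref{outer} at the point of
the ray where $\ell=2|\log\theta|$. The result is
\begin{equation}\label{Aedge}
A=\pi^4D^2\theta^4\big(1+O(\theta|\log\theta|)\big).
\end{equation}

Now let $r$ be small and $0<\theta\le\omega/2$, and put
$\Delta=\log p-\log(A\,G(Ms))$. There are three cases.
\begin{itemize}
\item The point is in $\Omega$ and $\ell\ge2|\log r|$. Then \eqref{outer}
gives $\Delta=O(r)$.
\item The point is in $\Omega$ and $\ell<2|\log r|$. Then
$\theta\le CrMs\le Cr|\log r|$, and \eqref{inner} and \eqref{Aedge} give
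$\Delta=O(r\log^2r)$.
\item The point is outside $\Omega$. Then $\sin\theta<r/D$ and
$p=r^2\sin^2\theta$. By \eqref{Medge}, $Ms\le\pi^2/2+O(r)$, so
$G(Ms)=r^2(1+O(r))/(4M^2)$. With \eqref{Medge} and \eqref{Aedge} this gives
$\Delta=O(r|\log r|)$.
\end{itemize}

Finally we consider the velocity. Along a level curve of $c$, \eqref{vel}
gives
\[
\frac{dU}{d\theta}=\frac{NU}{X+Y}=\frac{4ie^{i\theta}\cos\delta}{X+Y}.
\]
This is bounded by $2D$ and tends to $iM(\theta)e^{i\theta}$ as $c\to0$. At
the two ends of the level curve, $U$ tends to $-2i$ and $2ie^{i\omega}$.
Dominated convergence gives the limit of $U$ along each ray, and the identity
$\int_0^\omega Me^{i\theta}d\theta=2(1+e^{i\omega})$.

The results of Sections 2 and 3 together give our main theorem.

\begin{thm}\label{main}
Let $0<\omega<\pi$ and $D=1/\sin^2(\omega/2)$. There is exactly one regular
solution. It is smooth in $\Omega$, and $p>0$ in $W$. There are positive
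functions $M,A\in C^\infty(0,\omega)$, even about $\omega/2$, with the
following properties.

{\rm(i)} With $G$ given by \eqref{G}, as $r\to0$,
\[
p(r,\theta)=A(\theta)\,G\Big(\frac{M(\theta)}r\Big)\big(1+O(r\log^2r)\big)
\qquad\text{uniformly in }\theta\in(0,\omega).
\]

{\rm(ii)} As $r\to0$, locally uniformly in $\theta\in(0,\omega)$,
\[
p(r,\theta)=A(\theta)\,e^{-M(\theta)/r}
\Big(1+O\big(r^{-1}e^{-M(\theta)/(2r)}\big)\Big).
\]

{\rm(iii)} As $\theta\to0$,
\[
M(\theta)=\tfrac12\pi^2D\,\theta+O(\theta^2),\qquad
A(\theta)=\pi^4D^2\theta^4\big(1+O(\theta|\log\theta|)\big).
\]

{\rm(iv)} We have
\[
\lim_{r\to0}U(r,\theta)=-2i+i\int_0^\theta M(\phi)e^{i\phi}d\phi,\qquad
\int_0^\omega M(\theta)\cos\Big(\theta-\frac\omega2\Big)d\theta
=4\cos\frac\omega2 .
\]
\end{thm}

\section{The range of wedge angles}

Let $\pi<\omega<2\pi$, and suppose that $(U,p)$ is a regular solution. We
shall show that each planar wave must then fill a whole quadrant. This leaves
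the gas between the two quadrants at rest, and contradicts the continuity of
$p$. In this section constants may depend on the solution.

Let $u,v$ be the radial and angular components of $U$. Then \eqref{ss} reads
\begin{equation}\label{polar}
u_s=sp_s,\qquad v_s=-p_\theta,\qquad (1/p-s^2)p_s+u+v_\theta=0 .
\end{equation}
In the open set $H=\{p<r^2\}$ the function $k$ is positive and locally
Lipschitz. So each point of $H$ lies on a unique maximal curve $C_\pm$, and
the flows of $\partial_\pm$ are locally bi-Lipschitz. Differentiating
$\sin\delta=cs$ shows that, on every characteristic,
\begin{equation}\label{angles}
\partial_\pm(\delta\pm\theta)=T\,\partial_\pm\log c .
\end{equation}

Put $R=\partial_+p$, $S=-\partial_-p$ and $q=1/(4p\cos^2\delta)$. In the sense
of distributions in $H$, \eqref{polar} gives
$p_{\theta\theta}-(k^2p_s)_s=sp_s$. Also
$(kp_\theta)_s-(kp_s)_\theta=k_sp_\theta-k_\theta p_s$, as for any two
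Lipschitz functions. Hence
\[
R_\theta+(kR)_s-k_sR=p_s(s-\partial_+k)=\frac{p_sR}{2kp^2}=-q(R+S)R .
\]
Together with its mirror image, this says that
\begin{equation}\label{ric}
\partial_-R=-q(R+S)R,\qquad \partial_+S=q(R+S)S
\end{equation}
in distributions.

Passing to flow coordinates, we see that \eqref{ric} holds as an ordinary
differential equation along almost every characteristic. More precisely,
outside a family of curves filling a null set, $S$ agrees almost everywhere
on each $C_+$ curve with a locally Lipschitz solution of its equation. We may
assume that on these curves $S$ obeys its local essential bounds. We call
such curves {\it good}. On a good curve $S$ is everywhere positive,
everywhere negative, or identically zero. The same holds for $R$ on $C_-$
curves. By \eqref{angles}, $qR=(1+\partial_+\delta)/\sin2\delta$. So on a good
$C_+$ curve with $S\ne0$, the function $\psi=\sqrt T/S$ satisfies
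\begin{equation}\label{psi}
\partial_+\psi=-q\sqrt T-\frac{\psi}{\sin2\delta}.
\end{equation}

\step{Characteristics near a sonic arc}
We first prove the following fact.

(A) {\sl Suppose that $p=r^2$ on an arc
$\{s=s_*,\ \theta_1\le\theta\le\theta_2\}\subset W$, where
$\theta_1<\theta_2$. If $\epsilon$ is small, there is no $C_+$ curve
$s=s_*+w(\theta)$, $\theta_1\le\theta\le\theta_2$, with $0<w<\epsilon$.}

Suppose that there is such a curve, and let primes denote
$\theta$-derivatives along it. Then $w'=-k<0$. With $p_*=s_*^{-2}$, the
Lipschitz bound gives $|p-p_*|+k^2\le Cw$. By \eqref{polar}, $v'+u=kp'$ on
almost every $C_+$ curve. The integrated form of this relation passes to
uniform limits of Lipschitz curves, so it holds on every $C_+$ curve. On the
arc itself $v_\theta+u=0$, because \eqref{polar} gives
$v_\theta+u=O(|s-s_*|)$. Let $\tilde u,\tilde v$ be the values of $u,v$ on the
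curve minus their values on the arc at the same $\theta$. Then
$\tilde v'+\tilde u=kp'$.

Put $\Psi=r(\delta-\frac\pi2+\sin\delta\cos\delta)$, which is $O(w^{3/2})$.
Since $c=r\sin\delta$ and $r'>0$,
\[
kp'=2c'\cos\delta
=\Psi'+\big(\tfrac\pi2-\delta+\sin\delta\cos\delta\big)r'\ge\Psi' .
\]
Next integrate the first two equations of \eqref{polar} in $s$. Since
$p<s^{-2}$ on the curve, we find for small $\epsilon$ and some $c_0>0$ that
\[
\tilde u=s_*(p-p_*)+O(w^2)\le-c_0w,\qquad \tilde v=-I'+(p-p_*)w',
\]
where $I(\theta)=\int_{s_*}^{s_*+w}(p-p_*)\,ds=O(w^2)$. Altogether, in
distributions,
\[
c_0w\le-I''+\Phi',\qquad \Phi=(p-p_*)w'-\Psi=O(w^{3/2}).
\]
Test this with a fixed nonnegative bump function, rescaled to
$(\theta,\theta+h)$. Since $w$ decreases,
\[
w(\theta+h)\le C\big(h^{-2}w(\theta)^2+h^{-1}w(\theta)^{3/2}\big).
\]
If $h=\Lambda\sqrt{w(\theta)}$ with a large fixed $\Lambda$, then
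$w(\theta+h)\le w(\theta)/4$. Iterate this from $\theta_1$. The steps add up
to at most $2\Lambda\sqrt\epsilon$, which is less than $\theta_2-\theta_1$ for
small $\epsilon$. So $w$ vanishes somewhere in $[\theta_1,\theta_2]$. This
contradiction proves (A).

\step{Continuation of the planar wave}
In the open first quadrant we use the coordinates $\eta$ and $\zeta=r^2/\eta$,
where $0<\eta<\zeta$. Their level curves are the characteristics of the wave
$p=\eta^2$.

(B) {\sl Let $[\eta_0,\eta_1]\times[\zeta_0,\zeta_1]$ be a rectangle in these
coordinates, with $0<\eta_0\le\eta_1<\zeta_0$. Suppose that $p=\eta^2$ on the
side $\zeta=\zeta_1$, and that $S=0$ a.e.\ in an open subset of $H$ containing
one section $\eta=\mathrm{const}$. Then $p=\eta^2$ on the rectangle.}

Let $\mathcal O$ be the union of the maximal $C_+$ curves meeting that open
set. Then $\mathcal O$ is open, and $S=0$ a.e.\ in $\mathcal O$ by
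\eqref{ric}. Hence $p$ is constant on every $C_-$ arc in $\mathcal O$, and by
\eqref{angles} so is $\theta-\delta$. If such an arc starts on
$\zeta=\zeta_1$, then $\delta=\theta$ on it, so $\eta=c$ is constant. Thus
$p=\eta^2$ on every section contained in $\mathcal O$. The set of
$\eta\in[\eta_0,\eta_1]$ whose section lies in $\mathcal O$ is nonempty and
relatively open. Over the closure of one of its components we have $p=\eta^2$
by continuity, so the arcs $\zeta=\mathrm{const}$ there are $C_+$ curves in
$H$. The end sections therefore lie in $\mathcal O$ too. So the component is
all of $[\eta_0,\eta_1]$, and (B) follows.

In $W\cap\{r>1\}$ we have an explicit solution with $\bar p\le1$ and
$\bar p_r\ge0$. It equals \eqref{planar} for $\theta<\pi/2$, its mirror image
for $\theta>\omega-\pi/2$, and $(0,1)$ in between. By (U1), $(U,p)$ agrees with
it for large $r$. If they agree for $r\ge r_0>1$, then the continuity of $p$
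up to the edges lets us apply (U1) at all slightly smaller radii. So they
agree for all $r>1$.

Now apply (B) with $\eta_1<1<\zeta_0$, $\eta_1\zeta_0>1$ and
$\eta_0\zeta_1>1$. This shows that $p=\eta^2$ on $\{\eta<1<\zeta\}$. Let
$d_1\in[0,1]$ be the least number such that
\[
p=\eta^2\quad\text{on }\{\xi>0,\ 0<\eta<1,\ \zeta>d_1\},
\]
and define $d_2$ in the same way at the other edge. After a reflection we may
assume that $d_2\le d_1$.

Suppose that $d_1>0$. The arc $\Gamma=\{r=d_1\sin\theta,\ 0<\theta<\pi/2\}$ is
a $C_+$ curve. On its outer side $R>0$ and $S=0$. Let $P$ be the point of
$\Gamma$ with $\theta=\pi/10$. We show that $S=0$ a.e.\ near $P$.

\step{Negative values of $S$}
Take a short arc $\sigma=\{s=s(P),\ \pi/10\le\theta\le\pi/10+\epsilon\}$ in
$H$, such that $\theta+\delta<\pi/4$ on $\sigma$ and every $C_-$ curve through
$\sigma$ meets $\Gamma$. Follow the $C_+$ curves from $\sigma$ in the direction
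of increasing $s$. As long as they all exist, they fill a strip with $\Gamma$
as one side. A $C_-$ curve in the strip, followed with $s$ decreasing, leaves
it through $\Gamma$ or $\sigma$. In either case it crosses $\Gamma$ into the
planar wave. So $R>0$ a.e.\ in the strip.

It follows that $p$, and by \eqref{angles} also $\theta+\delta$, is
nonincreasing in $s$ on each of these $C_+$ curves. Hence
$\theta+\delta<\pi/4$ in the strip. The curves cannot cross $\Gamma$, so for
bounded $s$ they stay in a compact subset of $H$. Therefore they exist for all
$s\ge s(P)$.

We now argue as Lax \cite{Lax} did in one dimension. If $S<0$ on a good curve
of the strip, then $\psi<0$, and \eqref{psi} gives
\[
\frac{d\psi}{ds}=\frac{s\sqrt T}{4\sin\delta\cos^3\delta}
+\frac{\psi}{2s\cos^2\delta}\ge\frac s4+\frac\psi s .
\]
So $d(\psi/s)/ds\ge1/4$, and $\psi$ cannot remain negative for all $s$. This
contradiction shows that $S\ge0$ a.e.\ near $P$.

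\step{Positive values of $S$}
Suppose that $\{S>0\}$ has positive measure in every neighbourhood of $P$.
Then there are good $C_+$ curves $r=r_n(\theta)$ with $S>0$, through points
tending to $P$. We follow them with $\theta$ increasing, so that $r_n$
increases. They cannot enter $\{r>1,\ \theta<\omega-\pi/2\}$, where $S=0$. So
while $\theta\le\omega-\pi/2$ they stay in a compact subset of $W$, on which
$S$ is bounded. By \eqref{psi}, $\psi$ decreases, and therefore $T=\psi^2S^2$
is bounded on each curve. Thus each curve stays in a compact subset of $H$ and
reaches the ray $\theta=\omega-\pi/2$, at a point of $H$ with $r\le1$.

On that ray the second planar wave gives $p=r^2$ for $d_2\le r\le1$. Hence
\[
r_n(\omega-\pi/2)<d_2\le d_1 .
\]
On the other hand, continuous dependence gives $r_n(\theta)\to d_1\sin\theta$
for $\pi/10<\theta<\pi/2$. Since $r_n$ is increasing, $r_n\to d_1$ from below,
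uniformly on $[\pi/2,\omega-\pi/2]$. This interval has positive length,
because $\omega>\pi$. The integral of $k\,d\theta$ over this part of the $n$th
curve is the variation of $s$, and so it tends to zero. By continuity,
$p=r^2$ on the limiting arc $r=d_1$. The curves $r_n$ now contradict (A).

\medskip
Thus $S=0$ a.e.\ near $P$. Apply (B) with $\zeta_1=d_1$, with $\zeta_0$ close
to $d_1$, and with any interval $[\eta_0,\eta_1]\subset(0,\zeta_0)$ containing
$\eta(P)$. This extends the identity $p=\eta^2$ to $\{\zeta>d,\ \eta<1\}$ for
some $d<d_1$, contrary to the definition of $d_1$. Therefore $d_1=d_2=0$.

Since $rU_r=\nabla p$, the velocity also agrees with that of the planar waves
in the quadrants $\theta<\pi/2$ and $\theta>\omega-\pi/2$. In particular $v=0$
on both sides of the sector $\pi/2<\theta<\omega-\pi/2$. Applying (U2) with
$(\bar U,\bar p)=(0,1)$ gives $p=1$ in this sector. But the planar wave gives
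$p=r^2$ on $\theta=\pi/2$, $0<r<1$. This contradicts the continuity of $p$.
Together with Section 2, we have the following theorem.

\begin{thm}\label{range}
Let $0<\omega<2\pi$. The expansion into vacuum of a wedge of angle $\omega$
has a regular solution if and only if $\omega\le\pi$. When it exists, the
regular solution is unique.
\end{thm}

\end{document}
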